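\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Somos-4 Hankel Determinants by One Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Somos conjectured, and Xin proved, that the series $y(z)$ defined by
$y-y^2=z-z^3$ has the Somos-4 numbers as Hankel determinants. We give a
short proof in which the Somos-4 recursion appears as a single instance of
the Desnanot--Jacobi identity.
\end{abstract}

\maketitle

\section{Introduction}

For a power series $F(z)=\sum_{k\ge0}f_kz^k$ with rational coefficients,
write $H_n(F)$ for the Hankel matrix $(f_{i+j})_{0\le i,j<n}$ and $h_n(F)$
for its determinant, with $h_0(F)=1$.

In 2000, Somos \cite{Somos} studied the Hankel determinants of several
series arising from the equation
\begin{equation}\label{e-curve}
y-y^2=z-z^3.
\end{equation}
One of these series is the solution $y(z)$ with $y(0)=0$, which we write as
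\[
y=z+z^2Q(z),\qquad Q(z)=\sum_{k\ge0}q_kz^k=1+z+3z^2+8z^3+23z^4+\cdots.
\]
His conjecture about it became the following theorem of Xin \cite{Xin}.

\begin{theorem}[The Somos-4 conjecture]\label{t-main}
The determinants $s_n=h_n(Q)$ begin with $s_0=1$, $s_1=1$, $s_2=2$, $s_3=3$,
and
\begin{equation}\label{e-somos}
s_{n+2}s_{n-2}=s_{n+1}s_{n-1}+s_n^2\qquad(n\ge2).
\end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof. We place $Q$ between
the two series
\begin{equation}\label{e-UV}
U=\frac{1+zQ}{1+z},\qquad V=\frac{2+zQ}{1+z},
\end{equation}
whose Hankel determinants turn out to be the same numbers, shifted:
\[
\begin{array}{c|l|l}
 &\text{coefficients}&h_0,h_1,h_2,\dots\\ \hline
U&1,0,1,2,6,17,\dots&1,1,1,1,2,3,7,\dots\\
Q&1,1,3,8,23,68,\dots&1,1,2,3,7,23,59,\dots\\
V&2,-1,2,1,7,16,\dots&1,2,3,7,23,59,314,\dots
\end{array}
\]
One rearrangement of \eqref{e-curve} explains both shifts. A determinant
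identity that holds for every $Q$ then gives \eqref{e-somos}.

Xin's proof iterates the quadratic transformation of Sulanke and Xin
\cite{SX}. His method was extended to families of Somos-4 recursions in
\cite{CHX,WZ,LWZ}. Hone \cite{Hone} obtained such families from van der
Poorten's continued fraction on a quartic curve \cite{vdP}; see also
\cite{CL}. In both approaches one follows an infinite continued fraction,
derives a nonlinear system for its coefficients, and uses the conserved
quantities of that system to reach the recursion. One must also keep the
determinants from vanishing, or specialize from generic parameters as in
\cite{LWZ}. A different proof, by Chang and Hu \cite{CH}, develops
identities for block Hankel determinants. These later works cover more
series than we do. For Theorem~\ref{t-main}, however, three continued
fraction steps and one condensation suffice. The argument has no nonlinear
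system, no conserved quantity and no induction, and it never divides by a
determinant.

Our tools are classical. Lemma~\ref{l-step} is the basic step behind the
determinant formulas for $J$- and $S$-fractions \cite{Wall}, and we prove
it by the generating function method of Gessel and Xin \cite{GX}. In the
language of orthogonal polynomials, $U$ and $V$ are Geronimus transforms of
$Q$, and Theorem~\ref{t-cond} is a form of the Casoratian identity for the
three-term recurrence. Krattenthaler \cite{Kr2} uses condensation on Hankel
determinants of linear combinations of moments. The closest precedent we
know for the shifts in the table is the work of Scheuerle \cite{Sch}, who
constructs series whose ordinary and shifted Hankel determinants run
through one Somos-4 sequence two steps apart; we recall similar
observations by Somos in the OEIS. Our contribution is the choice
\eqref{e-UV} and the proof that results from it.

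\section{Condensing a bordered matrix}

We first recall two ways to shift a sequence of Hankel determinants.

\begin{lemma}\label{l-step}
For every power series $E$, every constant $b$ and every $n\ge0$,
\[
\textup{(a)}\ \ h_{n+1}\Bigl(\frac1{1-bz-z^2E}\Bigr)=h_n(E),\qquad
\textup{(b)}\ \ h_{n+1}\Bigl(\frac1{1-z/(1-zE)}\Bigr)=h_n(E).
\]
\end{lemma}

\begin{proof}
Put $h'_n(F)=\det(f_{i+j+1})_{0\le i,j<n}$. If $F=1/(1-zG)$, then
\begin{align*}
\sum_{i,j\ge0}f_{i+j}x^iw^j&=\frac{xF(x)-wF(w)}{x-w}
 =F(x)F(w)\Bigl(1+xw\,\frac{G(x)-G(w)}{x-w}\Bigr),\\
\sum_{i,j\ge0}f_{i+j+1}x^iw^j&=\frac{F(x)-F(w)}{x-w}
 =F(x)F(w)\,\frac{xG(x)-wG(w)}{x-w}.
\end{align*}
The factor $F(x)F(w)$ multiplies a coefficient matrix by a lower
unitriangular matrix on the left and by its transpose on the right, so it
preserves leading principal minors. Hence $h_{n+1}(F)=h'_n(G)$ and
$h'_n(F)=h_n(G)$. Take $G=b+zE$ for (a) and $G=1/(1-zE)$ for (b). Then
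$h'_n(G)=h_n(E)$, by definition in the first case and by the formula just
proved in the second.
\end{proof}

The Desnanot--Jacobi identity, or Dodgson condensation
\cite[Section~2.3]{Kr1}, states that a square matrix $M$ of order at least
$2$ satisfies
\[
\det M\,\det M_{\rm C}
=\det M_{\rm NW}\,\det M_{\rm SE}-\det M_{\rm NE}\,\det M_{\rm SW}.
\]
Here $M_{\rm NW},M_{\rm SE},M_{\rm NE},M_{\rm SW}$ are the four corner
blocks of order one less, and $M_{\rm C}$ is the central block of order two
less. It has the following consequence, in which \eqref{e-curve} plays no
part.

\begin{theorem}\label{t-cond}
Let $Q=\sum_{k\ge0}q_kz^k$ be any power series, and define $U$ and $V$ by
\eqref{e-UV}. Then for $n\ge1$,
\begin{equation}\label{e-cond}
h_n(U)\,h_{n+1}(V)-h_{n+1}(U)\,h_n(V)=h_n(Q)^2.
\end{equation}
\end{theorem}

\begin{proof}
Write $u_n=h_n(U)$ and $v_n=h_n(V)$. The coefficients of $F=(c+zQ)/(1+z)$
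satisfy $f_0=c$ and $f_k+f_{k+1}=q_k$. In $H_{n+1}(F)$, add to each row the
row above it, working from the bottom up, and then treat the columns in the
same way. This gives the symmetric matrix
\[
M_n(c)=\begin{pmatrix}
c&q_0&\cdots&q_{n-1}\\
q_0&q_0+q_1&\cdots&q_{n-1}+q_n\\
\vdots&\vdots&&\vdots\\
q_{n-1}&q_{n-1}+q_n&\cdots&q_{2n-2}+q_{2n-1}
\end{pmatrix}.
\]
Thus $\det M_n(1)=u_{n+1}$ and $\det M_n(2)=v_{n+1}$. Since $c$ occurs in
only one entry, its cofactor is $v_{n+1}-u_{n+1}$.

Now let $M=M_n(1)$. Applying these facts with $n$ and with $n-1$, we get
\[
\det M_{\rm NW}=u_n,\qquad \det M_{\rm SE}=v_{n+1}-u_{n+1},\qquad
\det M_{\rm C}=v_n-u_n.
\]
The block $M_{\rm SW}$ is $H_n(Q)$ with each column added to the next, and
$M_{\rm NE}$ is its transpose, so both have determinant $h_n(Q)$.
Condensation gives
\[
u_{n+1}(v_n-u_n)=u_n(v_{n+1}-u_{n+1})-h_n(Q)^2,
\]
which is \eqref{e-cond}.
\end{proof}

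It remains to evaluate $h_n(U)$ and $h_n(V)$ for Somos's series.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Subtracting $(z+z^2)y$ from both sides of \eqref{e-curve} gives
\[
y\,(1-z-y-z^2)=z(1+z)(1-z-y).
\]
Since \eqref{e-curve} is unchanged by $y\mapsto1-y$, the same identity holds
with $1-y$ in place of $y$. Dividing by nonzero series, we write the two
identities as
\[
\frac{y}{1+z}=\cfrac{z}{1-\cfrac{z^2}{1-z-y}}\,,\qquad
\frac{1-y}{1+z}=\cfrac{z}{1-\cfrac{z^2}{y-z}}\,.
\]
Substitute $y=z+z^2Q$. The left sides become $zU$ and $1-zV$, and the
second right side becomes $z/(1-1/Q)$. Therefore
\[
U=\cfrac{1}{1-\cfrac{z^2}{1-2z-z^2Q}}\,,\qquad
Q=\cfrac{1}{1-\cfrac{z}{1-zV}}\,.
\]
Apply Lemma~\ref{l-step}(a) twice to the first formula, with $b=0$ and then
$b=2$, and apply Lemma~\ref{l-step}(b) to the second. We obtain
\[
h_n(U)=s_{n-2}\quad(n\ge2),\qquad h_n(V)=s_{n+1}\quad(n\ge0).
\]
For $n\ge2$, identity \eqref{e-cond} now reads
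$s_{n-2}s_{n+2}-s_{n-1}s_{n+1}=s_n^2$, which is \eqref{e-somos}. Finally,
$s_0=s_1=1$, and $V=2-z+2z^2+\cdots$ gives $s_2=h_1(V)=2$ and
$s_3=h_2(V)=3$.
\end{proof}

We close with the reason for the choice \eqref{e-UV}. The curve
\eqref{e-curve} has two points with $z=-1$, namely $y=0$ and $y=1$, and the
numerators $1+zQ=y/z$ and $2+zQ=(y+z)/z$ vanish at these points
respectively. Evaluation at a distinguished value of the variable plays a
similar role in \cite{vdP}.

\end{document}
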